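\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\K}{\mathcal K_\ell}
\newcommand{\cD}{\mathcal D}
\newcommand{\curl}{\operatorname{curl}}
\allowdisplaybreaks

\begin{document}

\title[The inviscid tropical atmosphere model with moisture]{The inviscid tropical atmosphere model with moisture: non-existence, vortex sheets and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frierson, Majda and Pauluis posed the problem of existence and uniqueness for their inviscid model of the moist tropical atmosphere, in the limit of instantaneous convective adjustment. The answer is positive if the barotropic mode is removed (Majda and Souganidis) or if viscosity is added (Li and Titi). We show that for the inviscid system with both modes the answer is negative, even locally in time and for arbitrarily small data. There are explicit smooth initial data which admit no Lipschitz solution on any time interval, and compactly supported $C^1$ data which admit no $H^1$ solution on any time interval. No symmetry of the solutions is assumed in either result. Moreover, there are smooth periodic data from which a vortex sheet forms instantly, and which have infinitely many bounded, energy conserving weak solutions. All three results come from a resonance between a slow moistening precipitation front and the wind.
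\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{The barotropic--baroclinic system with moisture}
Frierson, Majda and Pauluis \cite{FMP} obtained a model of the tropical troposphere by projecting the primitive equations on the barotropic and first baroclinic vertical modes, and adding an equation for water vapour. We take it in the form studied by Li and Titi \cite{LT}. Its parameters $\alpha,\bar Q$ satisfy $0<\bar Q<1$ and $\alpha+\bar Q>0$. Put
$$
c=\Big(\frac{1-\bar Q}{1+\alpha}\Big)^{1/2}\in(0,1),\qquad k=1-c^2=\frac{\bar Q+\alpha}{1+\alpha}.
$$
Let $T$ and $q$ be the equivalent temperature $T_e$ and the equivalent moisture $q_e$ of \cite{LT}, both divided by $1+\alpha$. Throughout the paper we write
$$
U=(u,v,T,q),\qquad \theta=T-q,\qquad w=\nabla\cdot v,
$$
where $u$ and $v$ are the barotropic and baroclinic velocities. The model reads
\begin{align}
&\partial_tu+(u\cdot\nabla)u-\mu\Delta u+\nabla p+\nabla\cdot(v\otimes v)=0,\qquad\nabla\cdot u=0,\label{eq1}\\
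&\partial_tv+(u\cdot\nabla)v-\mu\Delta v+(v\cdot\nabla)u=\nabla\theta,\label{eq2}\\
&\partial_tT+u\cdot\nabla T=c^2w,\label{eq3}\\
&\partial_tq+u\cdot\nabla q+kw=-P.\label{eq4}
\end{align}
Here $P=(1+\alpha)q^+/\varepsilon$ is the precipitation rate, $\varepsilon>0$ is the convective adjustment time, and $\mu\geq0$ is the viscosity. In \cite{FMP} one has $\mu=0$. The domain $\Omega$ will be $\R^2$ or $\TT^2=(\R/2\pi\mathbb Z)^2$.

\subsection{The limiting system and precipitation fronts}
In the relaxation limit $\varepsilon\to0^+$, the formula for $P$ is replaced by
\begin{equation}\label{eq5}
q\leq0,\qquad P\geq0,\qquad Pq=0.
\end{equation}
We call \eqref{eq1}--\eqref{eq5}, with $\mu=0$, the \emph{inviscid limiting system}. It is a free boundary problem: waves have speed $1$ in dry regions and speed $c$ where it rains, and $w$ jumps across the precipitation fronts between these regions. Three families of fronts were found in \cite{FMP}, namely drying fronts, fast moistening fronts, and slow moistening fronts, whose speeds fill the interval $(0,c)$. They were studied further in \cite{SM,PFM}.

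Existence and uniqueness for the inviscid limiting system was posed as an open problem in \cite{FMP}; see also \cite{MS,KMS} and \cite[Remark 1.1]{LT}. Two modifications of the problem have been solved. Majda and Souganidis \cite{MS} removed the barotropic mode, and proved global existence and uniqueness by means of an $L^2$ contraction estimate. Li and Titi \cite{LT} kept the barotropic mode and took $\mu>0$. They obtained a unique global strong solution for all $H^1(\R^2)$ data, and justified the relaxation limit. The later work that we know of also relies on viscosity; see, for example, \cite{CDS} for a model with phase transitions and \cite{IKK} for the dry model. To our knowledge, the problem as posed has remained open, even for small smooth data and short times.

\subsection{Main results}
We answer the problem in the negative. Three classes of solutions will be considered.

\begin{definition}\label{def}
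A weak solution of the inviscid limiting system on $\Omega\times(0,\cT)$, with initial data $U_0$, is a weakly continuous function $U:[0,\cT]\to L^2(\Omega)$ with $U(0)=U_0$ and $w\in L^2_{\rm loc}(\Omega\times[0,\cT])$, such that, for some $P\in L^2_{\rm loc}(\Omega\times[0,\cT])$ and some distribution $p$, equations \eqref{eq1}--\eqref{eq4} with $\mu=0$ hold in distributions and \eqref{eq5} holds a.e. The products are read as
$$
(u\cdot\nabla)f=\sum_j\partial_j(u_jf),\qquad (v\cdot\nabla)u=\sum_j\partial_j(v_ju)-wu.
$$
A weak solution is called a strong solution if $U\in L^\infty(0,\cT;H^1(\Omega))$, and a Lipschitz solution if $U\in L^\infty(0,\cT;W^{1,\infty}(\Omega))$.
\end{definition}

Lipschitz regularity is that of the fronts of \cite{FMP}. Our notion of strong solution asks for less than the one in \cite{LT}. The first result concerns smooth data.

\begin{theorem}\label{thmlip}
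Let $\Omega=\R^2$ or $\TT^2$. Let $\kappa>0$, and let $V=(s,b)$ and $\beta$ satisfy
\begin{equation}\label{par}
s>0,\qquad b\neq0,\qquad |V|<c,\qquad \beta=1-c+2s.
\end{equation}
Suppose that $U_0\in L^2(\Omega)\cap W^{2,\infty}(\Omega)$, $\nabla\cdot u_0=0$, $q_0\leq0$, and that, as $x\to0$,
\begin{equation}\label{jet}
|u_0|+|v_0-V-\kappa x_1^2e_1|+|T_0+\kappa\beta x_1^2|+|q_0|=O(|x|^4).
\end{equation}
Then, for every $\cT>0$, the inviscid limiting system has no Lipschitz solution on $\Omega\times(0,\cT)$ with initial data $U_0$.
\end{theorem}

On $\TT^2$, the theorem applies to the trigonometric polynomials
\begin{equation}\label{trig}
u_0=0,\quad v_0=V+2\kappa(1-\cos x_1)e_1,\quad T_0=-2\kappa\beta(1-\cos x_1),\quad q_0=0.
\end{equation}
Multiplying by a cutoff gives examples in $C_c^\infty(\R^2)$. These data tend to zero in $C^\infty$ as $(V,\kappa)\to0$.

The second result shows that the existence theorem of \cite{LT} is false without viscosity, even locally in time.

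\begin{theorem}\label{thmstrong}
For every $\eta>0$ there is $U_0\in C_c^1(\R^2)$, with $u_0=0$, $q_0=0$ and $\|U_0\|_{C^1}<\eta$, such that, for every $\cT>0$, the inviscid limiting system has no strong solution on $\R^2\times(0,\cT)$ with initial data $U_0$.
\end{theorem}

For $\mu>0$ and $\varepsilon\geq0$, let $U^{\mu,\varepsilon}$ be the global solution on $\R^2$ given by \cite[Theorems 1.1 and 1.2]{LT}, where $\varepsilon=0$ refers to \eqref{eq5}. (A dilation of $(x,t)$ reduces any $\mu>0$ to $\mu=1$.)

\begin{corollary}\label{cor}
Let $\cT>0$. For the data of Theorem \ref{thmstrong}, the norm of $U^{\mu,\varepsilon}$ in $L^\infty(0,\cT;H^1)$ tends to infinity as $(\mu,\varepsilon)\to(0,0)$. For $C_c^\infty(\R^2)$ data as in Theorem \ref{thmlip}, the same holds for the norm in $L^\infty(0,\cT;W^{1,\infty})$.
\end{corollary}

Passing to weak solutions does not restore well-posedness, even if one imposes conservation of the energy
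$$
\mathcal E(t)=\int_\Omega\big(|u|^2+|v|^2+c^{-2}T^2+k^{-1}q^2\big)\,dx.
$$
We call a function \emph{planar} if it does not depend on $x_2$.

\begin{theorem}\label{thmsheet}
For every integer $m\geq0$ and every $\eta>0$, there are planar data $U_0\in C^\infty(\TT^2)$, with $u_0=0$, $q_0\leq0$ and $\|U_0\|_{C^m}<\eta$, and numbers $s,\cT_0>0$, such that the following hold on $\TT^2\times(0,\cT)$ for every $\cT\in(0,\cT_0]$.

(i) There is exactly one planar weak solution with initial data $U_0$. It is bounded and conserves $\mathcal E$. Its components $v_1,T,q$ are Lipschitz, but $u_2$ and $v_2$ have a nonzero jump across the line $x_1=st$, for every $t\in(0,\cT]$.

(ii) The set of strong solutions with initial data $U_0$ is either empty or uncountable. The same is true of the continuous weak solutions, and of the weak solutions with $u\in L^1(0,\cT;H^{1/2})$.

(iii) There are infinitely many bounded weak solutions with initial data $U_0$ which have the same $T$, $q$ and $P$ as the solution in (i), and satisfy $\mathcal E(t)=\mathcal E(0)$ for a.e.\ $t$.
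\end{theorem}

The mechanism is best seen in the winds $z^\pm=u\pm v$ of the classical two-level description of the troposphere. For $\mu=0$, the sum and difference of \eqref{eq1} and \eqref{eq2} are
\begin{equation}\label{layer}
\partial_tz^\pm+(z^\pm\cdot\nabla)z^\pm+vw+\nabla(p\mp\theta)=0.
\end{equation}
The force $vw$ is discontinuous at a front. If the front moves with $z^+$, the particles on its two sides stay there and are accelerated differently, so that a vortex sheet forms. Since slow moistening fronts can be arbitrarily slow, an arbitrarily weak wind is enough.

The main difficulty is that no uniqueness theorem is available. The energy estimate for a difference of two solutions contains the term $\int(v\cdot\delta u)\,\nabla\cdot\delta v\,dx$, which loses a derivative. Hence we cannot assume that a solution is planar, or that it has a front. For Theorem \ref{thmlip}, we show that in any Lipschitz solution $w$ must change, in an averaged sense, by an amount of order $t$ across a layer of width $o(t^2)$. Equation \eqref{layer} forbids this.

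\begin{remark}
(i) The results are caused by precipitation. If \eqref{eq5} is replaced by $P=0$, then smooth planar data such as \eqref{trig} have a global smooth solution, since the system reduces to the linear equations \eqref{planar} and \eqref{Z} below.

(ii) Theorem \ref{thmsheet}(iii) is not inherited from the Euler equations, to which the system reduces when $(v,T,q)=0$. For those equations on $\TT^2$, smooth data have only one weak solution whose energy does not exceed its initial value; see \cite{DS}.

(iii) We do not claim that the data above are generic. We also do not decide which alternative occurs in Theorem \ref{thmsheet}(ii); each of them contradicts existence and uniqueness in $H^1$ for smooth data.
\end{remark}

\begin{remark}
Several tools are borrowed. Slow moistening fronts and their jump relation come from \cite{FMP}. Lemma \ref{lemenergy} is a local form of the contraction estimate of \cite{MS}, whose sign argument is also used in \cite{LT}. Proposition \ref{gain} uses a normal form, in the spirit of \cite{Sh}. Adding up small-scale perturbations to pass from norm growth to non-existence is familiar from \cite{BL}, and shear flows are a known source of counterexamples for ideal fluids \cite{BT}. Once the vortex sheet is present, non-uniqueness follows by adapting the construction of Sz\'ekelyhidi \cite{Sz}, which rests on \cite{DS}.
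\end{remark}

Section \ref{secprel} collects preliminary lemmas. Theorems \ref{thmlip}, \ref{thmstrong} and \ref{thmsheet} are proved in sections \ref{seclip}, \ref{secstrong} and \ref{secsheet}, respectively, and Corollary \ref{cor} in section \ref{secstrong}. Three elementary lemmas are left to an appendix.

\section{Preliminaries}\label{secprel}

From now on $\mu=0$, unless stated otherwise. We write $B_r$ for the disc of radius $r$ about the origin, $Q_r=B_r\times(0,r)$, and $\curl f=\partial_1f_2-\partial_2f_1$. Given $V=(s,b)$, we set
$$
\xi=x_1-st,\qquad L^\pm=\partial_t\pm V\cdot\nabla.
$$
For vector fields $f,g\in H^1_{\rm loc}$ with $\nabla\cdot f=0$, one has
\begin{equation}\label{null}
\nabla\cdot[(g\cdot\nabla)f]=\sum_{i,j}\partial_if_j\,\partial_jg_i=\nabla\cdot[(f\cdot\nabla)g-f\,\nabla\cdot g].
\end{equation}

\begin{lemma}\label{lemid}
Let $U$ be a strong or a Lipschitz solution, and put $F^\pm=((z^\pm\mp V)\cdot\nabla)z^\pm+(v-V)w$. Then
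\begin{align}
&\curl\big(L^\pm z^\pm+Vw+F^\pm\big)=0,\label{vort}\\
&\partial_tw+\nabla\cdot(uw)=\Delta\theta-2\nabla\cdot\big[((v-V)\cdot\nabla)u\big],\label{div}\\
&P=-kw\,1_{\{q=0\}}.\label{Pform}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{vort} is the curl of \eqref{layer}. Equation \eqref{div} is the divergence of \eqref{eq2}, rewritten by \eqref{null}. By \eqref{eq4}, $q$ belongs to $W^{1,1}_{\rm loc}$ in space and time, so its derivatives vanish a.e.\ on $\{q=0\}$. Together with \eqref{eq5}, this gives \eqref{Pform}.
\end{proof}

We next construct a slow moistening front which emerges from polynomial data. It solves the one-dimensional system
\begin{equation}\label{planar}
\partial_ta=\partial_1\theta,\qquad\partial_tT=c^2\partial_1a,\qquad\partial_tq+k\partial_1a=-P,\qquad \theta=T-q.
\end{equation}

\begin{lemma}\label{lemfront}
Let $\kappa>0$, $0<s<c$ and $\beta=1-c+2s$. There is a solution $(\tilde a,\tilde T,\tilde q,\tilde P)$ of \eqref{planar} and \eqref{eq5} on $\R\times(0,\infty)$, with $(\tilde a,\tilde T,\tilde q)|_{t=0}=\kappa(x_1^2,-\beta x_1^2,0)$, such that $\tilde a,\tilde T,\tilde q$ are continuous, and are quadratic forms in $(x_1,t)$ in each of the four sectors separated by $x_1=-ct$, $x_1=st$ and $x_1=t$. Moreover, with $\tilde w=\partial_1\tilde a$, there are constants $c_0,j_0>0$ such that:

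(i) $\tilde q=0$ and $\tilde P\geq c_0t$ for $\xi<0$, while $\tilde P=0$ and $\tilde q\leq-c_0t\xi$ for $\xi>0$;

(ii) $\tilde w-j_0t\,1_{\{\xi>0\}}$ is globally Lipschitz.
\end{lemma}

\begin{proof}
By homogeneity we take $\kappa=1$. The numbers $a_*=c-2s+2cs-3s^2$ and $\theta_*=-\beta s^2$ satisfy
\begin{gather*}
ca_*-\theta_*=(c+\beta)(c-s)^2,\qquad a_*+\theta_*=(1-\beta)(1+s)^2,\\
\theta_*-sa_*=-s(c-s)(1+s).
\end{gather*}
For $\xi<0$, define $\tilde q=0$, $\tilde P=-k\tilde w$ and
$$
c\tilde a-\tilde\theta=(c+\beta)(x_1-ct)^2,\qquad c\tilde a+\tilde\theta=A(x_1+ct)^2,
$$
where $A=c-\beta$ if $x_1<-ct$, and $A=(ca_*+\theta_*)/(c+s)^2$ otherwise. For $\xi>0$, define $\tilde q=-k(\tilde\theta+\beta x_1^2)$, $\tilde P=0$ and
$$
\tilde a+\tilde\theta=(1-\beta)(x_1+t)^2,\qquad\tilde a-\tilde\theta=B(x_1-t)^2,
$$
where $B=1+\beta$ if $x_1>t$, and $B=(a_*-\theta_*)/(1-s)^2$ otherwise. Set $\tilde T=\tilde\theta+\tilde q$.

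The functions $\tilde a,\tilde\theta,\tilde q$ are $C^1$ off $\xi=0$. They satisfy $\partial_t\tilde a=\partial_1\tilde\theta$, and $\partial_t\tilde\theta$ equals $c^2\tilde w$ for $\xi<0$ and $\tilde w$ for $\xi>0$. On $\xi=0$, both definitions give $(\tilde a,\tilde\theta,\tilde q)=(a_*t^2,\theta_*t^2,0)$. Hence \eqref{planar} and the initial conditions hold.

Let $\tilde w_\pm$ be the limits of $\tilde w$ as $\xi\to0^\pm$. Differentiating $\tilde\theta-s\tilde a$ along $\xi=0$, from each side, we obtain
$$
(c^2-s^2)\tilde w_-=(1-s^2)\tilde w_+=-2s(c-s)(1+s)t.
$$
Thus $\tilde w_-<\tilde w_+<0$, which gives (ii).

For $x_1\leq-ct$ we have $\tilde w=2x_1-2\beta t$. In the sector $-ct<x_1<st$, $\tilde w$ is linear and is negative on both edges. This gives the bound on $\tilde P$. For $x_1\geq t$ we have $\tilde q=-kt(2x_1-\beta t)$, with $0<\beta<2$. In the sector $st<x_1<t$, $-\tilde q/\xi$ is a linear form. It is positive on $x_1=t$, and it equals $\partial_t\tilde q/s=-k\tilde w_+/s>0$ on $x_1=st$. This gives the bound on $\tilde q$.
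\end{proof}

The following estimate will be used to compare a solution with this front.

\begin{lemma}\label{lemenergy}
Let $r\leq1$ and $\mathcal C=B_{3r}\times(0,r)$. Let $u\in L^\infty(0,r;W^{1,\infty}(\R^2))$ be divergence free, with $|u|\leq1$ on $\mathcal C$, and put $D=\partial_t+u\cdot\nabla$. Suppose that $\delta T,\delta q\in H^1(\mathcal C)$, that $Y,\nabla\cdot Y,\delta P,G,g_1,g_2\in L^2(\mathcal C)$, that $\delta P\,\delta q\geq0$, and that
\begin{gather*}
DY-(Y\cdot\nabla)u=\nabla(\delta T-\delta q)+G,\\
D\delta T=c^2\nabla\cdot Y+g_1,\qquad D\delta q=-k\nabla\cdot Y-\delta P+g_2.
\end{gather*}
Then $W=(Y,\delta T,\delta q)$ satisfies
$$
\sup_{t<r}\int_{B_r}|W|^2+\int_{Q_r}\delta P\,\delta q\leq C\int_{B_{3r}}|W(0)|^2+Cr\int_{\mathcal C}|(G,g_1,g_2)|^2,
$$
where $C$ depends only on $c$ and $\|\nabla u\|_\infty$.
\end{lemma}

\begin{proof}
Let $e=\frac12(|Y|^2+c^{-2}|\delta T|^2+k^{-1}|\delta q|^2)$. The chain rule holds for $D$, since the flow of $u$ is bi-Lipschitz. By the Young inequality,
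$$
\partial_te+\nabla\cdot\big(ue-(\delta T-\delta q)Y\big)+k^{-1}\delta P\,\delta q\leq\frac Cre+Cr|(G,g_1,g_2)|^2.
$$
As $c^2+k=1$, we have $|\delta T-\delta q||Y|\leq e$, so the flux is at most $2e$ in modulus. Integrate over $|x|<3r-2t$ and apply the Gronwall inequality.
\end{proof}

Finally, we recall the subsolution criterion of De Lellis and Sz\'ekelyhidi \cite{DS}, in the version of \cite[Theorem 6]{BSW}. In the notation of \cite{BSW}, we take $\bar e=\frac12(|\bar z|^2+\operatorname{tr}R)$ and the subsolution $(\bar z,\ \bar z\otimes\bar z+R-\bar eI,\ \bar p+\bar e)$.

\begin{lemma}\label{lemci}
Let a vector field $\bar z$, a symmetric matrix field $R$ and a function $\bar p$ be bounded on $\TT^2\times(0,\cT)$, and satisfy, in distributions,
\begin{equation}\label{ER}
\partial_t\bar z+\nabla\cdot(\bar z\otimes\bar z+R)+\nabla\bar p=0,\qquad\nabla\cdot\bar z=0.
\end{equation}
Suppose that $\bar z,R,\bar p$ are continuous and $R$ is positive definite on a connected open set $\mathcal U$, and that $R=0$ outside $\mathcal U$. Then the incompressible Euler equations have infinitely many weak solutions $z$, with pressure $\bar p$, such that $z=\bar z$ a.e.\ outside $\mathcal U$, and $|z|^2=|\bar z|^2+\operatorname{tr}R$ a.e.
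\end{lemma}

\section{Non-existence of Lipschitz solutions with smooth initial data}\label{seclip}

Throughout this section, $U_0$ is as in Theorem \ref{thmlip}, and we suppose, for contradiction, that $U$ is a Lipschitz solution. Periodic functions are regarded as functions on $\R^2$.

By weak continuity and the Lipschitz bound, $U$ is continuous. Let $\dot X=u(X,t)$, $X(0)=0$. We replace every unknown $f(x,t)$ by $f(x+X(t),t)$, and subtract $\dot X(t)$ from $u$. This preserves the data, the $W^{1,\infty}$ bounds and the equations, up to a change of $p$. We may therefore assume that $u(0,t)=0$. By the equations and \eqref{Pform}, $v,T,q$ are also Lipschitz in $t$. In particular,
\begin{equation}\label{start}
\sup_{Q_r}(|u|+|v-V|)\lesssim r.
\end{equation}
Here and below, estimates are asserted for all sufficiently small $r$. The implicit constants may depend on $U$, but not on $r$ or on the length $\ell$ introduced below. We use the averaged norm
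$$
\|f\|_r=\operatorname*{ess\,sup}_{0<t<r}\ r^{-1}\|f(t)\|_{L^2(B_r)}.
$$

Take the front of Lemma \ref{lemfront}, and write $\delta T=T-\tilde T$, and likewise $\delta q,\delta\theta,\delta w,\delta P$. By \eqref{eq5},
$$
\cD:=\delta P\,\delta q=P|\tilde q|+\tilde P|q|\geq0.
$$
By \eqref{div} and the equation $\partial_t\tilde w=\Delta\tilde\theta$,
\begin{equation}\label{dw}
\partial_t\delta w+\nabla\cdot(u\,\delta w)=\Delta\delta\theta+\nabla\cdot G_0,\qquad G_0=-2((v-V)\cdot\nabla)u-u\tilde w.
\end{equation}
To avoid the loss of a derivative, we estimate an auxiliary field with divergence $\delta w$, in place of the difference of the velocities.

\begin{proposition}\label{compare}
Let $G$ be a locally bounded vector field with $\nabla\cdot G=\nabla\cdot G_0$, and let $Y$ solve
$$
\partial_tY+(u\cdot\nabla)Y-(Y\cdot\nabla)u=\nabla\delta\theta+G,\qquad Y(0)=v_0-V-\kappa x_1^2e_1.
$$
Then $\nabla\cdot Y=\delta w$, and, with a constant independent of $G$,
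$$
\|(Y,\delta T,\delta q)\|_r+r^{-1}\Big(\int_{Q_r}\cD\Big)^{1/2}\lesssim r^4+r\|G\|_{3r}+r^2\|u\|_{3r}.
$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{dw} and Lemma \ref{app1}. For the second, apply Lemma \ref{lemenergy} with $g_1=-u\cdot\nabla\tilde T$ and $g_2=-u\cdot\nabla\tilde q$. Use \eqref{jet} and the bound $|\nabla\tilde T|+|\nabla\tilde q|\lesssim r$ on $Q_{3r}$.
\end{proof}

In the sequel, $Y$ is the field corresponding to $G=G_0$, and $W=(Y,\delta T,\delta q)$. All functions considered grow at most polynomially in $x$, uniformly in $t$. Lemma \ref{app2} therefore applies to them, and we use it without further mention.

Let $S_\ell$ be the Fourier multiplier in $x$ with symbol $\chi(\ell\,\cdot)$, where $\chi\in C_c^\infty(B_1)$ is even and equals $1$ on $B_{1/2}$. Put $\Pi_\ell=S_\ell-S_{2\ell}$. The symbol $\K$ stands for convolution with $\ell^{-2}K(x/\ell)$, where $K$ is a scalar or matrix valued function with $\hat K\in C_c^\infty(\R^2\setminus\{0\})$. The function $K$ does not depend on $r$ or $\ell$, but may change from one occurrence to the next. The composition of $\K$ with a multiplier that is smooth off the origin and homogeneous of degree $n$ has the form $\ell^{-n}\K$.

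Let $\zeta^\pm_\ell$ be the divergence free part of $\Pi_\ell z^\pm$. By the Helmholtz decomposition and \eqref{vort},
\begin{gather}
\Pi_\ell u=\tfrac12(\zeta_\ell^++\zeta_\ell^-),\qquad\Pi_\ell v=\tfrac12(\zeta_\ell^+-\zeta_\ell^-)+\ell\K w,\label{helm}\\
L^\pm\zeta_\ell^\pm=\K w+\K F^\pm,\qquad\K w=\K\tilde w+\ell^{-1}\K Y.\label{zeta}
\end{gather}
All moments of the kernels vanish. Hence the Lipschitz bound, the assumption $U_0\in W^{2,\infty}$ and Lemma \ref{lemfront}(ii) give
\begin{gather}
|\zeta_\ell^\pm|+|\Pi_\ell(u,v)|\lesssim\ell,\qquad|\zeta_\ell^\pm(x,0)|+\ell^2|\nabla^2\zeta_\ell^\pm(x,0)|\lesssim\ell^2,\label{lipl}\\
|\K\tilde w|\lesssim\ell+t(1+|\xi|/\ell)^{-2}.\label{wl}
\end{gather}

\begin{proposition}\label{first}
We have
\begin{gather}
\|W\|_r\lesssim r^{23/8},\qquad\int_{Q_r}\cD\lesssim r^{31/4},\label{f1}\\
\sup_{Q_r}(|u|+|v-V|)\lesssim r^{4/3},\qquad\|u-S_ru(0,t)\|_r\lesssim r^{15/8},\label{f2}\\
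\|\Pi_\ell v\|_r\lesssim r^{3/2}\ell^{1/2}+r^{31/8}\ell^{-1}+r^{7/3}\quad\text{for }\ell\leq r.\label{f3}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{(i) A conditional estimate.} Suppose that, for some $\gamma\in[1,2)$ and $\sigma\geq1$,
\begin{equation}\label{hyp}
\|v-V\|_r\lesssim r^\gamma,\qquad\sup_{Q_r}(|u|+|v-V|)\lesssim r^\sigma.
\end{equation}
By \eqref{start}, this holds for $\gamma=\sigma=1$. It implies $\|G_0\|_r\lesssim r^\gamma$ and $\|F^\pm\|_r\lesssim r^\sigma$. Proposition \ref{compare} gives
\begin{equation}\label{c1}
\|W\|_r\lesssim r^{\gamma+1},\qquad\int_{Q_r}\cD\lesssim r^{2\gamma+4}.
\end{equation}
Integration along the straight characteristics of $L^\pm$ gives $\|\zeta_\ell^\pm\|_r\lesssim\ell^2+r\|L^\pm\zeta_\ell^\pm\|_{2r}$. For $\ell\leq r$, \eqref{wl} gives $\|\K\tilde w\|_r\lesssim(r\ell)^{1/2}$. Thus, by \eqref{helm} and \eqref{zeta},
\begin{equation}\label{c2}
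\|\Pi_\ell(u,v)\|_r\lesssim r^{3/2}\ell^{1/2}+r^{\gamma+2}\ell^{-1}+r^{1+\sigma},\qquad\ell\leq r.
\end{equation}
Sum over $\ell=r/2,r/4,\dots$, using \eqref{c2} for $\ell\geq r^{(\gamma+2)/2}$ and \eqref{lipl} otherwise. Since $\gamma<2$, we get
\begin{equation}\label{c3}
\|(1-S_r)(u,v)\|_r\lesssim r^{(\gamma+2)/2}.
\end{equation}

\textbf{(ii) The low frequencies.} We claim that, on $Q_r$,
\begin{equation}\label{low}
|\nabla S_ru|\lesssim r\log(1/r),\qquad|S_rv-V|\lesssim r^2\log(1/r).
\end{equation}
Fix a small $r_0$, and let $\ell\leq r_0$. By \eqref{zeta} and \eqref{c1} with $\gamma=1$, we have $|\nabla^nL^\pm\zeta_\ell^\pm|\lesssim\ell^{1-n}$ on $Q_{2\ell}$, for $n=1,2$. Integration along characteristics gives $|\nabla^2\zeta_\ell^\pm|\lesssim1$ on $Q_\ell$. Consequently, $|\partial_t\nabla\Pi_\ell u|\lesssim1$ on $Q_\ell$. For $\ell>r_0$, the curl of \eqref{eq1} gives $\partial_t\Pi_\ell u=\ell^{-1}\K(u\otimes u+v\otimes v)$, so that $|\partial_t\nabla\Pi_\ell u|\lesssim\ell^{-2}$.

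Since $u$ is bounded, $\nabla S_ru$ is the sum of $\nabla\Pi_\ell u$ over $\ell=r,2r,4r,\dots$. Hence $|\partial_t\nabla S_ru|\lesssim\log(1/r)$ on $Q_r$. As $|\nabla u_0|\lesssim|x|$, the first bound in \eqref{low} follows. Next,
$$
\partial_tS_rv=\nabla S_r\theta-(V\cdot\nabla)S_ru-S_r\big[(u\cdot\nabla)v+((v-V)\cdot\nabla)u\big].
$$
By \eqref{c1}, $\|\theta\|_r\lesssim r^2$, so the right-hand side is $O(r\log(1/r))$ on $Q_r$. As $|v_0-V|\lesssim|x|^2$, the second bound follows.

\textbf{(iii) The iteration.} By \eqref{c3} and \eqref{low}, we may replace $\gamma$ in \eqref{hyp} by $(\gamma+2)/2$. Starting from $\gamma=1$, we obtain $\gamma=3/2$, $7/4$ and $15/8$. The last of these steps also gives the second bound in \eqref{f2}. Lemma \ref{app3} now shows that $v-V$ and $u-S_ru(0,t)$ are $O(r^{23/16})$ on $Q_r$. Since $u(0,t)=0$ and $23/16>4/3$, the first bound in \eqref{f2} follows. Finally, \eqref{f1} and \eqref{f3} are \eqref{c1} and \eqref{c2} with $\gamma=15/8$ and $\sigma=4/3$.
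\end{proof}

This iteration cannot pass the exponent $2$, because of the lengths $\ell$ close to $r^2$. We pass it by using that $|V|<c$, so that away from the front neither the dry nor the moist waves resonate with $L^\pm$.

\begin{proposition}\label{gain}
Let $\nu=1/25$ and $\ell_0=r^{7/6}$. Then $\|v-S_{\ell_0}v\|_r\lesssim r^{2+\nu}$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{goal}
\|\Pi_\ell v\|_r\lesssim r^{2+1/24}\quad\text{for }r^3\leq\ell\leq\ell_0,
\end{equation}
since there are $O(\log(1/r))$ dyadic lengths in this range, and the smaller ones contribute $O(r^3)$ by \eqref{lipl}. For $\ell\geq r^{7/4}$, \eqref{goal} follows from \eqref{f3}.

Let $r^3\leq\ell\leq r^{7/4}$. By \eqref{zeta}, \eqref{wl} and \eqref{f1}, $\|\ell\K w\|_r\lesssim r^{11/4}$. In view of \eqref{helm}, it remains to estimate $\zeta_\ell^\pm$. Fix a sign, and write $\zeta=\zeta_\ell^\pm$, $F=F^\pm$, $\partial_V=\pm V\cdot\nabla$ and $L=\partial_t+\partial_V$. We have
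\begin{equation}\label{frozen}
\partial_t\delta T=c^2\delta w+f_1,\quad\partial_t\delta q=-k\delta w-\delta P+f_2,\quad\partial_t\delta w=\Delta\delta\theta+\nabla\cdot f_3,
\end{equation}
where $f_1=-u\cdot\nabla T$, $f_2=-u\cdot\nabla q$ and $f_3=-uw-2((v-V)\cdot\nabla)u$. With $f=(f_1,f_2,f_3)$, \eqref{f2} gives
\begin{equation}\label{fsmall}
\sup_{Q_r}(|f|+|F^\pm|)\lesssim r^{4/3}.
\end{equation}
A direct computation from \eqref{frozen} yields
\begin{align*}
(\Delta-\partial_V^2)\delta w&=L(\Delta\delta\theta-\partial_V\delta w)-\Delta(\delta P+f_1-f_2)+\partial_V\nabla\cdot f_3,\\
(c^2\Delta-\partial_V^2)\delta w&=L(\Delta\delta T-\partial_V\delta w)-\partial_V\Delta\delta q-\Delta f_1+\partial_V\nabla\cdot f_3.
\end{align*}
Both operators on the left are elliptic, since $|V|<c<1$.

Write \eqref{zeta} as $L\zeta=\mathcal N+\K\tilde w+\K F$, with $\mathcal N=\K\delta w$. Inverting the two elliptic operators, and recalling that $\delta w=\nabla\cdot Y$, we obtain three expressions for $\mathcal N$:
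\begin{align*}
\mathcal N&=\ell^{-1}\K W,\\
\mathcal N&=LA_d+\K\delta P+\K f,\\
\mathcal N&=LA_m+\ell^{-1}\K\delta q+\K f.
\end{align*}
Here $A_d$ and $A_m$ have the form $\K W$.

Let $h=r^{3/2}$. Choose smooth cutoffs $\chi_d,\chi_m$ with values in $[0,1]$, supported in $\{t\geq h,\ \xi\geq h\}$ and $\{t\geq h,\ \xi\leq-h\}$, respectively. We require their first derivatives to be $O(1/h)$, and $\chi_d+\chi_m=1$ outside $N=\{t\leq2h\}\cup\{|\xi|\leq2h\}$. Use the second expression for $\chi_d\mathcal N$, the third for $\chi_m\mathcal N$, and the first for the rest. Since $\ell\leq h$, the quantity $|L(\zeta-\chi_dA_d-\chi_mA_m)|$ is bounded by a finite sum of terms of the types
$$
|\K\tilde w|,\quad|\K(f,F)|,\quad\ell^{-1}1_N|\K W|,\quad\chi_d|\K\delta P|,\quad\ell^{-1}\chi_m|\K\delta q|.
$$
Denote by $I_1,\dots,I_5$ their integrals over $Q_{2r}$, divided by $r^2$.

By \eqref{wl} and \eqref{fsmall}, $I_1\lesssim r\ell$ and $I_2\lesssim r^{7/3}$. Since $|N\cap Q_{2r}|\lesssim r^2h$, the Cauchy--Schwarz inequality and \eqref{f1} give
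$$
I_3\lesssim\ell^{-1}r^{-2}(r^2h)^{1/2}\,r^{3/2}\,r^{23/8}=\ell^{-1}r^{33/8}.
$$
In $I_4$ and $I_5$, the part of the kernel outside $B_{h/2}$ contributes less than any power of $r$, because $\ell/h\leq r^{1/4}$. The other part only involves points with $t\geq h$, and with $\xi\geq h/2$ for $I_4$, or $\xi\leq-h/2$ for $I_5$. By Lemma \ref{lemfront}(i), $|\delta P|=P\lesssim h^{-2}\cD$ at the former points, and $|\delta q|=|q|\lesssim h^{-1}\cD$ at the latter. Hence, by \eqref{f1},
$$
I_4\lesssim r^{-2}h^{-2}r^{31/4}=r^{11/4},\qquad I_5\lesssim\ell^{-1}r^{-2}h^{-1}r^{31/4}=\ell^{-1}r^{17/4}.
$$

We now integrate along the characteristics of $L$. The cutoffs vanish at $t=0$, so that, for $t<r$,
$$
r^{-2}\int_{B_r}|\zeta(t)|\lesssim\ell^2+\|(A_d,A_m)\|_r+\sum_{n=1}^5I_n\lesssim r^{7/3}+\ell^{-1}r^{33/8}.
$$
Since $|\zeta|\lesssim\ell\leq r^{7/4}$, it follows that $\|\zeta\|_r^2\lesssim r^{49/12}+r^{33/8}\lesssim r^{4+1/12}$. This proves \eqref{goal}.
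\end{proof}

\begin{proposition}\label{sharp}
We have
$$
\sup_{Q_r}(|\delta T|+|\delta q|)\lesssim r^{2+\nu/2},\qquad\int_{Q_r}\cD\lesssim r^{8+2\nu}.
$$
\end{proposition}

\begin{proof}
Fix $r$. Put $v^\flat=S_{\ell_0}v$, $u^\sharp=u-S_ru(0,t)$, and
$$
G=-2\big[((v-v^\flat)\cdot\nabla)u+(u^\sharp\cdot\nabla)v^\flat-u^\sharp\,\nabla\cdot v^\flat\big]-u\tilde w.
$$
By \eqref{null}, $\nabla\cdot G=\nabla\cdot G_0$. By \eqref{f2}, $|\nabla v^\flat|\lesssim r^{4/3}/\ell_0=r^{1/6}$ on $Q_r$. Proposition \ref{gain} and \eqref{f2} then give
$$
\|G\|_r\lesssim r^{2+\nu}+r^{15/8+1/6}+r^{7/3}\lesssim r^{2+\nu}.
$$
Apply Proposition \ref{compare} at the radius $r/3$. As $r$ is arbitrary, we obtain the bound on $\cD$, and $\|(\delta T,\delta q)\|_r\lesssim r^{3+\nu}$. The pointwise bound follows from Lemma \ref{app3}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmlip}}]
We average over planes parallel to the front. For $\phi\in C_c^\infty((\frac14,\frac12)\times(-\frac14,\frac14))$ and $|\xi|<r/4$, put
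$$
\langle g\rangle_\phi(\xi)=\iint g(\xi+sr\tau,\,ry,\,r\tau)\,\phi(\tau,y)\,d\tau\,dy,
$$
where the arguments of $g$ are $(x_1,x_2,t)$. Only points of $Q_r$ with $t>r/4$ are involved. With $\partial_\Gamma=\partial_t+s\partial_1$, we have, as distributions in $\xi$,
\begin{equation}\label{rules}
\langle\partial_1g\rangle_\phi=\langle g\rangle_\phi',\quad\langle\partial_2g\rangle_\phi=-\tfrac1r\langle g\rangle_{\partial_y\phi},\quad\langle\partial_\Gamma g\rangle_\phi=-\tfrac1r\langle g\rangle_{\partial_\tau\phi}.
\end{equation}
Fix $\phi\geq0$ with integral $1$, and drop it from the notation. Fix also $0\leq\psi\in C_c^\infty((\frac12,1))$ with integral $1$, and define
$$
\rho=r^{2+\nu/2},\qquad[g]_\pm=\int\langle g\rangle(\pm\rho y)\,\psi(y)\,dy.
$$
We estimate $[w]_+-[w]_-$ in two ways, as $r\to0$. All error terms are uniform in $|\xi|<r/4$.

\textbf{(i) The momentum equation excludes a jump.} Since $L^+=\partial_\Gamma+b\partial_2$, \eqref{rules} gives
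$$
\langle L^+z^+\rangle=-\tfrac1r\langle z^+-V\rangle_{\partial_\tau\phi+b\partial_y\phi}.
$$
This function is $O(1)$ and has Lipschitz constant $O(1/r)$. The same holds with any other fixed test function in place of $\phi$. By \eqref{vort}, the field $H=L^+z^++Vw+F^+$ is curl free, so
$$
\langle H_2\rangle'=-\tfrac1r\langle H_1\rangle_{\partial_y\phi}=O(1/r).
$$
It follows that $b\langle w\rangle+\langle F_2^+\rangle$ has Lipschitz constant $O(1/r)$. Using $b\neq0$ and \eqref{fsmall}, we conclude that
\begin{equation}\label{nojump}
\big|[w]_+-[w]_-\big|\lesssim\rho/r+r^{4/3}=o(r).
\end{equation}

\textbf{(ii) The moisture constraint forces a jump.} Eliminating $\delta w$ between the first and third equations of \eqref{frozen}, and writing $\partial_t=\partial_\Gamma-s\partial_1$, we find
\begin{align*}
\partial_1^2\big(\delta q-(1-s^2c^{-2})\delta T\big)={}&\partial_1\big(2sc^{-2}\partial_\Gamma\delta T-sc^{-2}f_1+f_{3}\cdot e_1\big)\\
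&+\big(\partial_2^2\delta\theta-c^{-2}\partial_\Gamma^2\delta T+c^{-2}\partial_\Gamma f_1+\partial_2f_{3}\cdot e_2\big).
\end{align*}
Let $E=\langle\delta q\rangle-(1-s^2c^{-2})\langle\delta T\rangle$. By \eqref{rules}, \eqref{fsmall} and Proposition \ref{sharp}, $E''=E_1'+E_2$, with $E_1=o(r)$ and $E_2=o(1)$. Thus $E'$ differs from a constant by $o(r)$ on $|\xi|<r/4$. Since $E=o(r^2)$ on this interval, $E'=o(r)$.

The first two equations of \eqref{frozen} give
$$
c^2\langle\delta w\rangle=-s\langle\delta T\rangle'+o(r),\qquad\langle\delta P\rangle=s\langle\delta q\rangle'-k\langle\delta w\rangle+o(r).
$$
Combining these with $E'=o(r)$, we obtain, for a.e.\ $|\xi|<r/4$,
\begin{equation}\label{rel}
\langle\delta w\rangle=-\frac{s}{c^2-s^2}\langle\delta q\rangle'+o(r),\qquad\langle\delta w\rangle=-\frac{\langle\delta P\rangle}{1-s^2}+o(r).
\end{equation}

At the points involved in $[\,\cdot\,]_+$, Lemma \ref{lemfront}(i) gives $0\leq\delta P\lesssim\cD/(r\rho)$. At those involved in $[\,\cdot\,]_-$, it gives $|\delta q|\lesssim\cD/r$. By Proposition \ref{sharp}, and an integration by parts in the second estimate,
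$$
\big|[\delta P]_+\big|\lesssim\frac1{\rho r^2}\cdot\frac{r^{8+2\nu}}{r\rho}=r^{1+\nu},\qquad\big|[\partial_1\delta q]_-\big|\lesssim\frac1{\rho^2r^2}\cdot\frac{r^{8+2\nu}}r=r^{1+\nu}.
$$
Now \eqref{rel} shows that $[\delta w]_+$ and $[\delta w]_-$ are both $o(r)$. Therefore, by Lemma \ref{lemfront}(ii),
$$
[w]_+-[w]_-=[\tilde w]_+-[\tilde w]_-+o(r)\geq\tfrac14j_0r+o(r).
$$
For small $r$, this contradicts \eqref{nojump}.
\end{proof}

\section{Non-existence of strong solutions and the vanishing viscosity limit}\label{secstrong}

If $U$ is a strong solution on $\R^2\times(0,\cT)$, then $|U||\nabla U|\in L^\infty(0,\cT;L^{3/2}(\R^2))$, because $H^1\subset L^6$. The equations, \eqref{Pform} and the boundedness of the Leray projection on $L^{3/2}$ then give
\begin{equation}\label{dt}
\partial_tU\in L^\infty(0,\cT;L^{3/2}_{\rm loc}(\R^2)).
\end{equation}

Fix $V$ and $\beta$ as in \eqref{par}, and a function $\Phi\in C_c^\infty(B_4)$ with $\Phi=x_1^2$ on $B_3$. Put
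$$
\bar U=(0,V,0,0),\qquad\Psi=(0,\Phi e_1,-\beta\Phi,0).
$$

\begin{proposition}\label{cell}
For all $\kappa,M>0$ there is $r_*(\kappa,M)>0$ with the following property. If $r<r_*$, and $U$ is a strong solution on $\R^2\times(0,r)$ with $U(x,0)=\bar U+\kappa r\Psi(x/r)$ on $B_{3r}$, then
$$
\int_0^r\int_{B_{3r}}\big(|\nabla U|^2+|\partial_tU|^{3/2}\big)\,dx\,dt>Mr^3.
$$
\end{proposition}

\begin{proof}
Otherwise, there are radii $r_n\to0$ and solutions $U^n$, with precipitation rates $P^n$, for which the inequality fails. On $\mathcal C=B_3\times(0,1)$, define
$$
U_n(x,t)=r_n^{-1}\big(U^n(r_nx,r_nt)-\bar U\big),\qquad P_n(x,t)=P^n(r_nx,r_nt).
$$
Then $U_n(0)=\kappa\Psi$, and $U_n$ is bounded in $W^{1,3/2}(\mathcal C)$. Also $\nabla U_n$ and, by \eqref{Pform}, $P_n$ are bounded in $L^2(\mathcal C)$. The embedding of $W^{1,3/2}(\mathcal C)$ in $L^2(\mathcal C)$ is compact. Along a subsequence, therefore, $U_n$ converges strongly in $L^2$ to some $(u,v,T,q)$ with initial value $\kappa\Psi$, while $\nabla U_n$ and $P_n$ converge weakly in $L^2$. In particular, the limit satisfies \eqref{eq5}.

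After rescaling, the quadratic terms in \eqref{eq3}, \eqref{eq4}, \eqref{vort} and \eqref{div} are bounded by $Cr_n|U_n||\nabla U_n|$, and tend to zero in $L^1$. Hence, with $\omega=\curl(u+v)\in L^2(\mathcal C)$,
$$
\partial_tT=c^2w,\quad\partial_tq=-kw-P,\quad\partial_tw=\Delta\theta,\quad L^+\omega=-\curl(Vw).
$$
We compare the limit with the front of Lemma \ref{lemfront}. The differences $\delta T,\delta q$ belong to $H^1(\mathcal C)$, and $\delta T,\delta q,\delta w$ vanish initially. The field $Y=\int_0^t\nabla\delta\theta\,d\tau$ has divergence $\delta w$. Lemma \ref{lemenergy}, with $r=1$, zero transport velocity and zero sources, shows that $w=\tilde w$ in $Q_1$.

Thus $L^+\omega=-b\,\partial_1\tilde w$ in $Q_1$, and $\omega(0)=0$. Integrating, we obtain in $Q_{1/2}$
$$
\omega=-b\,\partial_1\int_0^t\tilde w(\xi+s\tau,\tau)\,d\tau.
$$
By Lemma \ref{lemfront}(ii), the right-hand side is the sum of a bounded function and $-\frac12bj_0t^2$ times the Dirac mass at $\xi=0$. This contradicts $\omega\in L^2(\mathcal C)$.
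\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmstrong}}]
Let $\kappa>0$ and $\kappa_n=2^{-n}\kappa$. Choose disjoint discs $D_n\subset B_1$, $n\geq1$, and $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. There is $d_n>0$ such that, for all small $r$, $D_n$ contains at least $d_nr^{-2}$ disjoint discs of radius $4r$. Fix such a radius $r=r_n$ with
$$
r_n<\min\{1/n,\ r_*(\kappa_n,n/d_n)\},
$$
and let $\mathcal Y_n$ be the set of the centres of these discs. Define
$$
U_0(x)=\chi(x)\bar U+\sum_{n\geq1}\kappa_nr_n\sum_{y\in\mathcal Y_n}\Psi\Big(\frac{x-y}{r_n}\Big).
$$
The series converges in $C^1$. We have $u_0=0$, $q_0=0$, and $\|U_0\|_{C^1}\leq C(|V|+\kappa)<\eta$, if $V$ and $\kappa$ are chosen small.

Suppose that $U$ is a strong solution on $\R^2\times(0,\cT)$ with these data. For $n>1/\cT$, apply Proposition \ref{cell} around each $y\in\mathcal Y_n$ and add the results:
$$
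\int_0^{r_n}\int_{B_1}\big(|\nabla U|^2+|\partial_tU|^{3/2}\big)\geq d_nr_n^{-2}\cdot\frac n{d_n}r_n^3=nr_n.
$$
By \eqref{dt}, the left-hand side is $O(r_n)$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Suppose that the norm in question is bounded along a sequence $(\mu,\varepsilon)\to(0,0)$. The energy $\mathcal E$ is nonincreasing, so the sequence is also bounded in $L^\infty(0,\cT;L^2)$. If $\varepsilon>0$, multiply \eqref{eq4} by $\varphi^2P$, with $\varphi\in C_c^\infty(\R^2)$, and integrate. Since $q_0^+=0$, we obtain
$$
\|\varphi P\|_{L^2}\leq\|\varphi w\|_{L^2}+\|q\,u\cdot\nabla\varphi\|_{L^2},
$$
with norms over $\R^2\times(0,\cT)$. If $\varepsilon=0$, then \eqref{Pform} holds, with the same proof. In both cases, $P$ is bounded in $L^2_{\rm loc}$.

By the equations and the Aubin--Lions lemma, a subsequence converges in $C([0,\cT];L^2_{\rm loc})$, while $\nabla U$ and $P$ converge weakly in $L^2_{\rm loc}$. We can pass to the limit in \eqref{eq1}--\eqref{eq4}. The limit satisfies \eqref{eq5}, because $(1+\alpha)q^+=\varepsilon P$ and $(1+\alpha)Pq=\varepsilon P^2$. It is therefore a strong, respectively Lipschitz, solution of the inviscid limiting system. This contradicts Theorem \ref{thmstrong}, respectively Theorem \ref{thmlip}.
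\end{proof}

\section{Vortex sheets and non-uniqueness of weak solutions}\label{secsheet}

For a planar weak solution on $\TT^2$ with $u_0=0$, incompressibility and the conservation of $\int u\,dx$ give $u_1=0$. Write $a=v_1$ and $Z^\pm=u_2\pm v_2$. Then $w=\partial_1a$, and the system is equivalent to \eqref{planar} and \eqref{eq5}, together with
\begin{equation}\label{Z}
\partial_tZ^\pm\pm a\,\partial_1Z^\pm=-\tfrac12(Z^+-Z^-)w,
\end{equation}
where $a\,\partial_1Z^\pm$ means $\partial_1(aZ^\pm)-wZ^\pm$. The pressure is $p=-a^2$. We will construct a front which is exactly a characteristic of \eqref{Z}.

\begin{proof}[\textbf{Proof of Theorem \ref{thmsheet}}]
\textbf{The front.} Fix $V=(s,b)$ as in \eqref{par}. Let $g\in C^\infty(\R)$ be nonincreasing, with $g=0$ on $(-\infty,0]$, $g<0$ on $(0,\infty)$, and $g=g_\infty$ on $[\frac14,\infty)$. We also require $g$ to be constant on each of a sequence of open intervals $I_n\subset(0,1/n)$. For $|x_1|\leq1$ and $0\leq t\leq\frac12$, put $\lambda=c$ if $\xi<0$ and $\lambda=1$ if $\xi>0$, and define
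\begin{gather*}
g_\pm=g\Big(\frac{\lambda t\pm x_1}{\lambda\pm s}\Big),\qquad a=s+\frac{g_+-g_-}{2\lambda},\qquad\theta=\frac{g_++g_-}2,\\
q=k\big(g(x_1/s)-\theta\big)1_{\{\xi>0\}},\qquad T=\theta+q,\qquad P=-kw\,1_{\{\xi<0\}}.
\end{gather*}
Off the line $\Gamma=\{\xi=0\}$, we have $\partial_ta=\partial_1\theta$ and $\partial_t\theta=\lambda^2w$. The one-sided values on $\Gamma$ are
\begin{equation}\label{trace}
a=s,\qquad\theta=g(t),\qquad q=0,\qquad w=\frac{g'(t)}{\lambda^2-s^2}.
\end{equation}
Thus $a,T,q$ are Lipschitz and solve \eqref{planar}. Since $g'\leq0$, we have $w\leq0$ and $P\geq0$. For $\xi>0$, the arguments of $g_\pm$ do not exceed $x_1/s$, so $q\leq0$. Hence \eqref{eq5} holds. The initial values are smooth, because all derivatives of $g$ vanish at $0$.

Near $x_1=1$ and $x_1=-1$, the triple $(a,\theta,q)$ has the respective constant values
$$
\big(s+\tfrac12g_\infty,\ \tfrac12g_\infty,\ \tfrac k2g_\infty\big),\qquad\big(s-\tfrac1{2c}g_\infty,\ \tfrac12g_\infty,\ 0\big).
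$$
On $[1,2\pi-1]$, join the first state to the second by smooth initial data that vary only in $[2,4]$, with $a_0$ nondecreasing, $\theta_0$ constant and $q_0\leq0$. Solve \eqref{planar} there with $P=0$. Then $w=\frac12(a_0'(x_1+t)+a_0'(x_1-t))\geq0$, so $q\leq0$. For $t\leq\frac12$, the values near the endpoints do not change. We have obtained a periodic Lipschitz solution of \eqref{planar} and \eqref{eq5}, which is smooth off $\Gamma$.

Complete the data by $u_0=0$ and $v_{0,2}=b$, that is, $Z^\pm(0)=\pm b$. We may multiply $(a-s,T,q,P)$, and with it $g$, by any positive constant. Choosing first $V$ and then this constant small, we get $\|U_0\|_{C^m}<\eta$.

\textbf{Proof of (i).} Since $a$ is Lipschitz, Picard iteration along the curves $\dot x_1=\pm a$ gives a bounded solution of \eqref{Z}. By \eqref{trace}, $\Gamma$ is one of the curves $\dot x_1=a$, so the other curves of this family never meet it. The curves $\dot x_1=-a$ cross $\Gamma$ transversally. Consequently, each iterate, and so the uniform limit, has the following properties: $Z^-$ is continuous, and $Z^+$ is continuous off $\Gamma$ and extends continuously to $\Gamma$ from each side.

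Let $J(t)$ be the value of $Z^+$ at $\xi=0^+$ minus its value at $\xi=0^-$. Both one-sided values of $\frac12(Z^+-Z^-)$ tend to $b$ as $t\to0$. Integrating \eqref{Z} along the two sides of $\Gamma$, and using \eqref{trace} and $g'\leq0$, we get
$$
J(t)=g(t)\Big(\frac b{c^2-s^2}-\frac b{1-s^2}+o(1)\Big)\quad\text{as }t\to0.
$$
Hence $J\neq0$ on some interval $(0,\cT_0]$. Both $u_2$ and $v_2$ jump by $J/2$.

By \eqref{planar} and \eqref{eq5}, $\int(a^2+c^{-2}T^2+k^{-1}q^2)\,dx$ is constant. By \eqref{Z},
$$
\partial_t\big(|Z^+|^2+|Z^-|^2\big)+\partial_1\big(a|Z^+|^2-a|Z^-|^2\big)=0.
$$
Thus $\mathcal E$ is conserved.

Any planar weak solution has $a\in L^2_tH^1$, $\partial_ta\in L^2_tH^{-1}$ and $\partial_tT,\partial_tq\in L^2_tL^2$. The difference of two such solutions therefore satisfies
$$
\frac d{dt}\int\big(|\delta a|^2+c^{-2}|\delta T|^2+k^{-1}|\delta q|^2\big)\,dx=-\frac2k\int\delta P\,\delta q\,dx\leq0.
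$$
So $(a,T,q)$ is uniquely determined by the data. As $a$ is Lipschitz, any solution of \eqref{Z} in $L^\infty_tL^2$ satisfies the integral equations along characteristics, and is unique by the Gronwall inequality.

\textbf{Proof of (ii).} A function of $x_1$ with a jump is neither continuous nor in $H^{1/2}$. By (i), a solution in one of the three classes is therefore not planar. The translations in $x_2$ which fix it form a proper closed subgroup of the circle, hence a finite group. Its translates are thus uncountably many distinct solutions, in the same class and with the same data.

\textbf{Proof of (iii).} Choose $n>1/\cT$ and $t_1\in I_n$, and put $J=J(t_1)\neq0$. The formulas above show that, on a neighbourhood $\mathcal O$ of the circle $\{x_1=st_1,\ t=t_1\}$, we have $a=s$ and $w=P=0$, while $T$, $q$ and $p$ are constant. By \eqref{Z}, after shrinking $\mathcal O$, the winds $z^\pm$ coincide there with the travelling shear flows
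$$
\hat z^\pm(x,t)=\big(\pm s,\ Z^\pm(x_1\mp s(t-t_1),t_1)\big).
$$
These solve the Euler equations on all of $\TT^2$, with constant pressure.

For $t_2>t_1$, put $\Lambda(t)=(t-t_1)(t_2-t)$ and $\mathcal U=\{|\xi|<\Lambda(t)\}$. Define
$$
\bar z^+=\hat z^+-\tfrac J2\operatorname{sgn}(\xi)\,1_{\mathcal U}\,e_2,\qquad\bar z^-=\hat z^-,
$$
and, for $t_1<t<t_2$,
$$
d(t)=\frac1{2\Lambda(t)}\int_{|\xi|<\Lambda(t)}\big(|\hat z^+|^2-|\bar z^+|^2\big)\,d\xi.
$$
The fields $\bar z^\pm$ are continuous on $\mathcal U$, and $d\to J^2/4$ uniformly as $t_2\to t_1$. With $\varrho=J^2/24$, set
$$
R^+=\begin{pmatrix}\varrho&-J\Lambda'/2\\-J\Lambda'/2&d-3\varrho\end{pmatrix}1_{\mathcal U},\qquad R^-=\varrho I\,1_{\mathcal U},\qquad\bar p=-\varrho\,1_{\mathcal U}.
$$
Fix $t_2<\cT$ so close to $t_1$ that $\overline{\mathcal U}\subset\mathcal O$ and $R^+$ is positive definite on $\mathcal U$.

Both triples $(\bar z^\pm,R^\pm,\bar p)$ satisfy \eqref{ER}. Indeed, they are planar, $R_{11}^\pm+\bar p=0$, $R_{12}^-=0$, and the Lipschitz function $\psi=\frac J2(\Lambda-|\xi|)^+$ satisfies
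$$
\bar z_2^+-\hat z_2^+=\partial_1\psi,\qquad R_{12}^+=-(\partial_t+s\partial_1)\psi.
$$
Lemma \ref{lemci} gives infinitely many pairs of bounded Euler solutions $y^\pm$, with the \emph{same} pressure $\bar p$, such that $y^\pm=\hat z^\pm$ outside $\mathcal U$, and $|y^\pm|^2=|\bar z^\pm|^2+\operatorname{tr}R^\pm$.

In $\mathcal U$, replace $z^\pm$ by $y^\pm$ and $p$ by $p+\bar p$, and keep $T,q,P$. When $w=P=0$ and $T,q$ are constant, \eqref{eq1}--\eqref{eq4} say exactly that $z^+$ and $z^-$ solve the Euler equations with a common pressure. So the new functions solve the system in $\mathcal O$, and they are unchanged outside $\overline{\mathcal U}$. After a modification on a null set of times, they are weakly continuous, and hence are weak solutions with data $U_0$. Finally, $|u|^2+|v|^2=\frac12(|z^+|^2+|z^-|^2)$, and $\operatorname{tr}R^++\operatorname{tr}R^-=d(t)$ on $\mathcal U$. By the definition of $d$, the energy is unchanged for a.e.\ $t$.
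\end{proof}

\section{Appendix}

We prove here the three auxiliary lemmas used in section \ref{seclip}.

\begin{lemma}\label{app1}
Let $u\in L^\infty(0,\cT;W^{1,\infty}(\R^2))$ be divergence free, and let $m,H,Y_0$ be locally bounded. Suppose that $\partial_tm+\nabla\cdot(um)=\nabla\cdot H$ and $m(0)=\nabla\cdot Y_0$. Then the solution of
$$
\partial_tY+(u\cdot\nabla)Y-(Y\cdot\nabla)u=H,\qquad Y(0)=Y_0,
$$
obtained by integration along the flow of $u$, satisfies $\nabla\cdot Y=m$.
\end{lemma}

\begin{proof}
Let $D=\partial_t+u\cdot\nabla$. Given a time $t_0$ and $\varphi_0\in C_c^\infty(\R^2)$, let $\varphi$ be the Lipschitz solution of $D\varphi=0$, $\varphi(t_0)=\varphi_0$. The flow is bi-Lipschitz and measure preserving, so $D\partial_i\varphi=-\partial_iu\cdot\nabla\varphi$ along a.e.\ trajectory. Therefore $D(Y\cdot\nabla\varphi)=H\cdot\nabla\varphi$, and
$$
\frac d{dt}\int(m\varphi+Y\cdot\nabla\varphi)\,dx=0.
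$$
The integral vanishes at $t=0$, and hence at $t=t_0$.
\end{proof}

\begin{lemma}\label{app2}
Let $K$ be a Schwartz function, $K_\ell=\ell^{-2}K(\cdot/\ell)$, and $\gamma\geq0$. Let $|f|\leq C(1+|x|)^N$ on $\R^2\times(0,\cT)$.

(i) If $\|f\|_r\lesssim r^\gamma$ for all small $r$, then $\|K_\ell*f\|_r\lesssim r^\gamma$ for $\ell\leq r$, and $\sup_{Q_{2r}}|K_r*f|\lesssim r^\gamma$.

(ii) If $\sup_{Q_r}|f|\lesssim r^\gamma$ for all small $r$, then $\sup_{Q_r}|K_\ell*f|\lesssim r^\gamma$ for $\ell\leq r$.
\end{lemma}

\begin{proof}
For $t<2r$, let $f_2$ be the restriction of $f$ to $B_{4r}$, and let $f_j$, $j\geq3$, be its restriction to $B_{2^jr}\setminus B_{2^{j-1}r}$. In case (i), $\|f_j(t)\|_{L^2}\lesssim2^{jN'}r^{1+\gamma}$ for some $N'$. This follows from the hypothesis when $2^jr$ is small, and from the growth bound otherwise. The contribution of $f_2$ is estimated by the Young inequality. For $j\geq3$, $x\in B_{2r}$ and any $n\geq1$,
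$$
|K_\ell*f_j(x)|\leq\|K_\ell\|_{L^2(|y|\geq2^{j-2}r)}\|f_j\|_{L^2}\lesssim r^{-1}2^{-jn}\|f_j\|_{L^2}.
$$
Taking $n>N'$ and summing proves (i). The proof of (ii) is the same, with $L^\infty$ norms of $f_j$ and $L^1$ norms of $K_\ell$.
\end{proof}

\begin{lemma}\label{app3}
Let $r\leq1$ and $\gamma\geq1$. Suppose that $|\nabla f|\leq M$ on $B_r$, and $\|f\|_{L^2(B_r)}\leq Mr^{1+\gamma}$. Then $\sup_{B_r}|f|\leq CMr^{(\gamma+1)/2}$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Take $M=1$, and let $m=\sup_{B_r}|f|$. The hypotheses give $m\leq Cr$. Hence $|f|\geq m/2$ on a subset of $B_r$ of area at least $m^2/C$, and $m^4\leq Cr^{2+2\gamma}$.
\end{proof}

\end{document}
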